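\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\fidemo}{\vrule height4pt width3pt depth2pt}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ophi}{\overline{\varphi}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\newenvironment{demo}{\noindent{\em Proof}.}{\ \fidemo\par\medskip}

\newtheorem{rteorema}{Theorem}
\newtheorem{rcorollari}[rteorema]{Corollary}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{proposicio}[teorema]{Proposition}
\newtheorem{lema}[teorema]{Lemma}
\newtheorem{corollari}[teorema]{Corollary}
\newtheorem{observacio}[teorema]{Remark}
\newtheorem{exemple}[teorema]{Example}

\begin{document}

\title{A finite test for normal transversality\\ and uniform bounds for thin ideals}
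\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $A$ is a commutative ring, and unadorned tensor products and Tor modules are taken over $A$. We use the terminology of Planas-Vilanova \cite{pv}. A graded $A$-algebra $U$ is {\em standard} when $U_0=A$ and $U=A[U_1]$, and a graded $U$-module is {\em standard} when it is generated in degree zero. An ideal $I$ and an $A$-module $M$ determine the Rees module $\cR(I;M)=\oplus_{n\geq 0}I^nMT^n\subseteq M[T]$ and the associated graded module $\cG(I;M)=\oplus_{n\geq 0}I^nM/I^{n+1}M$. They are standard over $\cR(I)=\cR(I;A)$ and $\cG(I)=\cG(I;A)$. A system of generators of $I$ presents $\cR(I;M)$ as a quotient of a module of polynomials with coefficients in $M$. The {\em relation type} $\rt(I;M)$ is the least $r\geq 1$ such that the kernel is generated in degrees at most $r$. It does not depend on the generators (\cite{pv2}, Section 2).

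For a second ideal $J$, multiplication induces a graded epimorphism
\[
\ophi:\cG(I)\otimes\cG(J;M)\longrightarrow\cG(I+J;M),
\]
and normal transversality means that $\ophi$ is bijective. Theorem 1 of \cite{pv} expresses this property by the vanishing of two doubly infinite families, $\Tor_1(A/I^p,J^qM)$ and $\Tor_1(A/I^p,J^qM/J^{q+1}M)$. It thereby removes the normal flatness assumed in earlier work (see \cite{hio}, 21.11). Our first result dispenses with the first family, and with all but finitely many members of the second.

\begin{rteorema}\label{A}
Suppose that $A$ is noetherian and $M$ is finitely generated. Given ideals $I$ and $J$, put $r=\rt(I+J;M)$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\ophi$ is bijective.
\item[$(ii)$] $\Tor_1(A/I^p,J^qM/J^{q+1}M)=0$ for all $p\geq 1$, $q\geq 0$.
\item[$(iii)$] $\Tor_1(A/I^p,J^qM/J^{q+1}M)=0$ for all $p\geq 1$, $q\geq 0$ with $p+q\leq r$.
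\end{itemize}
\end{rteorema}

The number $r$ cannot be replaced by $r-1$, and $(ii)\Rightarrow(i)$ holds for all rings and modules. The discarded family vanishes automatically at the primes containing $J$. It need not vanish elsewhere, so for general $M$ the statement in \cite{pv} has to be read locally (Example \ref{comax}).

The size of the test is a relation type, and most of this paper is devoted to bounding relation types uniformly. Over an excellent ring, $\rt(I;M)$ is known to be bounded when $I$ runs over the maximal ideals (\cite{pv}, Theorem 3; see also Duncan and O'Carroll \cite{do} and Trivedi \cite{trivedi}). It is bounded over all ideals if $\dim M\leq 1$ (\cite{pv2}; see also Striuli \cite{striuli}), but not if $\dim M=2$, by an example of Wang \cite{wang}. Over a local ring $(A,\fm)$, Rossi, Trung and Valla \cite{rtv} and Linh \cite{linh1} bound the regularity of associated graded modules by extended degrees, and Linh \cite{linh2} obtains a bound for the ideals containing a fixed power of $\fm$. These estimates need $I$ to be $\fm$-primary, and they grow with the multiplicity $e(I;M)$. We show that it is enough to control $I$ on one hyperplane section of $M$.

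Some notation is needed. Let $U$ be a noetherian standard algebra, $F$ a finitely generated graded $U$-module, and $H^i_+(F)$ its local cohomology with respect to $U_+=\oplus_{n>0}U_n$. We write $\reg F$ for the least integer $r\geq 0$ such that $H^i_+(F)_n=0$ whenever $n+i>r$. Put $\reg(I;M)=\reg\cR(I;M)$; one has $\rt(I;M)\leq\reg(I;M)+1$. Over a local ring $(A,\fm)$, let $\ell$ denote length and $\mu$ the minimal number of generators, and put $h^0(N)=\ell(H^0_\fm(N))$. A sequence $z_1,\ldots,z_s$ in $\fm$ is {\em filter-regular} on $N$ if, for each $i$, multiplication by $z_i$ on $N/(z_1,\ldots,z_{i-1})N$ has a kernel of finite length.

\begin{rteorema}\label{B}
Let $M$ be a finitely generated module of dimension at most $d$, $d\geq 1$, over a noetherian local ring. Let $t,y_1,\ldots,y_{d-1}$ be filter-regular on $M$, and let $b$ be the largest of the numbers $h^0(M/(t,y_1,\ldots,y_i)M)$, $0\leq i\leq d-1$. Then every proper ideal $I$ containing $y_1,\ldots,y_{d-1}$ satisfies
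\[
\rt(I;M)\leq\reg(I;M)+1\leq(b+1)^{d!}+h^0(M).
\]
\end{rteorema}

Note that $I$ is not required to contain any power of $t$. For the global statement, let $c\geq 1$ be an integer, and say that $I$ is {\em $c$-thin at} a maximal ideal $\fm\supseteq I$ if
\[
\dim_{A/\fm}\,(\fm^c+I)/(\fm^{c+1}+I)\leq c.
\]
Call $I$ {\em $c$-thin} if this holds at every maximal ideal containing $I$. Maximal ideals are $1$-thin. So are the ideals of all regular curves, and those of all curvilinear zero-dimensional schemes, whatever their length.

\begin{rteorema}\label{C}
Let $M$ be a finitely generated module over a J-2 ring $A$ (for instance, an excellent ring), and fix $d\geq 1$. There is a constant $C$ such that
\[
\rt(I;M)\leq\reg(I;M)+1\leq C\,c^{\,d\cdot d!}
\]
for every $c\geq 1$ and every ideal $I$ which satisfies, at each maximal ideal $\fm\supseteq I$, one of the following conditions:
\begin{itemize}
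\item[$(a)$] $I$ is $c$-thin at $\fm$ and $\dim M_\fm\leq d$.
\item[$(b)$] $IA_\fm=\fm A_\fm$.
\end{itemize}
In particular, if $\dim M\leq d$, the bound holds for all $c$-thin ideals.
\end{rteorema}

Condition $(b)$ alone gives Theorem 3 of \cite{pv}; the new content is $(a)$. The definition of thinness cannot be relaxed: with $c+1$ on the right-hand side the relation type is unbounded, for every $c$ (Example \ref{surface}). Together with Theorem \ref{A}, Theorem \ref{C} gives a test for normal transversality of uniform size (Corollary \ref{test}). It also gives the strong uniform Artin-Rees property for new families of ideals.

\begin{rcorollari}\label{D}
Let $N\subseteq M$ be finitely generated modules over a J-2 ring $A$. Let $\mathcal W$ be either
\begin{itemize}
\item[$(1)$] the set of all $c$-thin ideals, where $c$ is fixed and $\dim M/N<\infty$; or
\item[$(2)$] the set of all ideals containing a fixed ideal $J$ with $\dim A/J\leq 1$.
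\end{itemize}
Then there is an $s\geq 1$ with $I^nM\cap N=I^{n-s}(I^sM\cap N)$ for all $I\in\mathcal W$ and all $n\geq s$.
\end{rcorollari}

The main theorem of \cite{pv2} amounts to the case $J={\rm Ann}(M/N)$ of $(2)$. The weaker inclusion $I^nM\cap N\subseteq I^{n-s}N$ holds uniformly for all ideals of a quasi-excellent ring of finite dimension, by work of Huneke \cite{huneke} and of Ma, McDonald, R.G. and Schwede \cite{mmrs}. As Wang's example shows, that inclusion implies neither the equality nor a bound for the relation type. There are also uniform results for principal ideals \cite{ocarroll} and for parameter ideals of certain rings \cite{agh,lt}; they concern other families and are not recovered here.

The proof of Theorem \ref{B} follows Mumford's induction on hyperplane sections (\cite{mumford}, Lecture 14), as do \cite{trivedi,rtv,linh1}. Those arguments count lengths of local cohomology modules, and for our families no bound on the lengths is available. The main point is that Mumford's argument still works with numbers of generators in place of lengths, and that these numbers can be estimated modulo $t$. To pass to Theorem \ref{C} we use the stratification of Duncan and O'Carroll, in the form given in \cite{pv}.

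\section{Normal transversality}

In this section we write $K=I+J$, $G_q=J^qM/J^{q+1}M$ and
\[
T_{p,q}=\Tor_1(A/I^p,G_q)=\ker(I^p\otimes G_q\rightarrow G_q).
\]
For $0\leq q\leq n$, put $P_n^q=\oplus_{j=q}^nI^{n-j}\otimes J^jM$ and $P_n=P_n^0$. The multiplication $\varphi_n:P_n\rightarrow K^nM$ maps $P_n^q$ onto $K^{n-q}J^qM$, and $\ophi_n=\varphi_n\otimes A/K$. Thus $\ker\ophi_n$ is the image of $\ker\varphi_n$ in $P_n/KP_n$.

\begin{lema}\label{filtration}
For any ring $A$, any module $M$ and any $n\geq 0$, there is a filtration
$\ker\ophi_n=Z^0\supseteq Z^1\supseteq\cdots\supseteq Z^n=0$
in which $Z^q/Z^{q+1}$ is a subquotient of $T_{n-q,q}$. In particular, $\ophi_n$ is bijective if $T_{p,q}=0$ for all $p\geq 1$, $q\geq 0$ with $p+q=n$.
\end{lema}

\begin{demo}
Let $X^q=P_n^q\cap\ker\varphi_n$, and let $Z^q$ be its image in $P_n/KP_n$. Then $Z^0=\ker\ophi_n$ and $X^n=0$. Fix $q<n$ and put $p=n-q$. For $z=(z_q,\ldots,z_n)\in X^q$, let $\theta(z)$ be the image of $z_q$ in $I^p\otimes G_q$. Since $\varphi_n(z_q)=-\sum_{j>q}\varphi_n(z_j)\in J^{q+1}M$, we obtain a linear map $\theta:X^q\rightarrow T_{p,q}$.

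If $\theta(z)=0$, then $z_q$ is the image of some $w\in I^p\otimes J^{q+1}M$. Let $w'$ be the image of $w$ in $I^{p-1}\otimes J^{q+1}M$. We have $z_q\in JP_n$, $w'\in IP_n$ and $\varphi_n(z_q)=\varphi_n(w')$. So $z-z_q+w'$ lies in $X^{q+1}$ and is congruent to $z$ modulo $KP_n$. Hence the epimorphism $X^q\rightarrow Z^q/Z^{q+1}$ factors through $\theta(X^q)$.
\end{demo}

\begin{lema}\label{strict}
If $\ophi$ is bijective, then
\begin{itemize}
\item[$(a)$] $K^nM\cap J^qM=K^{n-q}J^qM$ for $0\leq q\leq n$;
\item[$(b)$] $T_{p,q}\subseteq I(I^p\otimes G_q)$ for $p\geq 1$, $q\geq 0$.
\end{itemize}
\end{lema}

\begin{demo}
Take $w\in K^nM\cap J^qM$. Suppose $w\in K^{m-q}J^qM$, where $q\leq m<n$, and write $w=\varphi_m(z)$ with $z\in P_m^q$. As $w\in K^{m+1}M$ and $\ophi_m$ is injective, $z\in KP_m\cap P_m^q=KP_m^q$. Thus $w\in K^{m+1-q}J^qM$. Starting from $m=q$, this proves $(a)$.

For $(b)$, put $n=p+q$ and lift a given element of $T_{p,q}$ to $z\in I^p\otimes J^qM$. Then $\varphi_n(z)\in K^nM\cap J^{q+1}M$. By $(a)$, $\varphi_n(z)=\varphi_n(z')$ for some $z'\in P_n^{q+1}$, so $z-z'\in KP_n$. Taking the $q$-th component gives $z\in K(I^p\otimes J^qM)$. The assertion follows because $J$ annihilates $I^p\otimes G_q$.
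\end{demo}

\begin{teorema}\label{trans}
Suppose that $A$ is noetherian and $M$ is finitely generated, and put $r=\rt(I+J;M)$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\ophi$ is bijective.
\item[$(ii)$] $T_{p,q}=0$ for all $p\geq 1$, $q\geq 0$.
\item[$(iii)$] $T_{p,q}=0$ for all $p\geq 1$, $q\geq 0$ with $p+q\leq r$.
\end{itemize}
\end{teorema}

\begin{demo}
Assume $(i)$. Fix $q$ and write $G_q=F/L$, with $F$ free of finite rank. Then $I^p\otimes G_q=I^pF/I^pL$ and $T_{p,q}=(I^pF\cap L)/I^pL$. Lemma \ref{strict}$(b)$ gives $I^pF\cap L=(I^{p+1}F\cap L)+I^pL$ for all $p\geq 1$. Iterating,
\[
I^pF\cap L=(I^{p+j}F\cap L)+I^pL\qquad\mbox{for all }j\geq 1.
\]
By the Artin-Rees lemma, the right-hand side is $I^pL$ for large $j$. This proves $(ii)$, which contains $(iii)$.

Assume $(iii)$. By Lemma \ref{filtration}, $\ker\ophi$ vanishes in degrees at most $r$. Let $S$ be a polynomial ring over $A$ whose variables correspond to generators of $I$ together with generators of $J$. The kernel of $S\otimes M\rightarrow\cR(K;M)$ is generated in degrees at most $r$. By right exactness, so is the kernel of $S\otimes M/KM\rightarrow\cG(K;M)$. The latter map is an epimorphism onto $\cG(I)\otimes\cG(J;M)$ followed by $\ophi$. Therefore $\ker\ophi$ is generated in degrees at most $r$, and so it is zero.
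\end{demo}

We now recover the remaining conditions of \cite{pv}.

\begin{corollari}\label{ring}
Let $A$ be noetherian and $M$ finitely generated.
\begin{itemize}
\item[$(a)$] If $\ophi$ is bijective, then $\Tor_1(A/I^p,M/J^qM)=0$ and $\Tor_1(A/I^p,J^qM)_\fp=0$ for all $p\geq 1$, $q\geq 0$ and all primes $\fp\supseteq J$.
\item[$(b)$] Let $M=A$ and $r=\rt(I+J;A)$. Then $\ophi$ is bijective if and only if, for $p,q\geq 1$,
\[
\Tor_1(A/I^p,A/J^q)=0\mbox{ when }p+q\leq r+1,\qquad
\Tor_2(A/I^p,A/J^q)=0\mbox{ when }p+q\leq r.
\]
In that case both modules vanish for all $p,q\geq 1$.
\end{itemize}
\end{corollari}

\begin{demo}
The first claim in $(a)$ holds because $M/J^qM$ is filtered by $G_0,\ldots,G_{q-1}$. Moreover, all the maps $\Tor_1(A/I^p,J^{q+1}M)\rightarrow\Tor_1(A/I^p,J^qM)$ are surjective. Hence the submodule $\Tor_1(A/I^p,J^qM)$ of $I^p\otimes J^qM$ lies in $J^j(I^p\otimes J^qM)$ for every $j$. By Krull's intersection theorem it vanishes at each $\fp\supseteq J$.

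In $(b)$, the stated conditions imply $(iii)$ of Theorem \ref{trans}, through the exact sequences
$\Tor_2(A/I^p,A/J^q)\rightarrow T_{p,q}\rightarrow\Tor_1(A/I^p,A/J^{q+1})$.
The rest follows from $(a)$, since $\Tor_2(A/I^p,A/J^q)=\Tor_1(A/I^p,J^q)$ is annihilated by $J^q$.
\end{demo}

\section{Some examples}

\begin{exemple}\label{comax}{\rm
Take $A=\mathbb Z$, $I=(2)$, $J=(3)$ and $M=\mathbb Z/(2)$. The source and the target of $\ophi$ are zero, but $\Tor_1(A/I,J^qM)=\mathbb Z/(2)$ for every $q$. So the restriction to $\fp\supseteq J$ in Corollary \ref{ring}$(a)$ is needed. It is immaterial if $M=A$, or if $A$ is local and $J$ is proper.
}\end{exemple}

\begin{exemple}{\rm
Let $k$ be a field, $r\geq 2$, $M=A=k[x,y]/(xy^{r-1})$, $I=(x)$ and $J=(y)$. Since $\cG(I+J)\simeq A$, we have $\rt(I+J;A)=r$ (\cite{pv2}, Remark 2.7). For $p\geq 1$, $I^p\simeq A/(y^{r-1})$, so $T_{p,q}$ is the kernel of $x^p$ on $G_q$. Now $G_q\simeq k[x]$ for $q\leq r-2$, and $G_{r-1}\simeq k$. Thus $T_{p,q}=0$ for $p+q\leq r-1$, whereas $T_{1,r-1}\neq 0$. The range in Theorem \ref{trans}$(iii)$ is therefore sharp.
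}\end{exemple}

\begin{exemple}{\rm
An ideal $I$ is $1$-thin precisely when $A/I$ has embedding dimension at most one at each maximal ideal. The following ideals are $c$-thin:
\begin{itemize}
\item the ideals containing the $c$-th power of a maximal ideal;
\item the ideals of order at most $c$ in a two-dimensional regular local ring;
\item the ideals $I$ such that $A/I$ is, at each maximal ideal, Cohen-Macaulay of dimension one and multiplicity at most $c$;
\item the ideals containing a $c$-thin ideal.
\end{itemize}
Neither colength nor multiplicity is bounded on $1$-thin ideals, as $(x_1,\ldots,x_{d-1},x_d^n)\subset k[x_1,\ldots,x_d]$ shows.
}\end{exemple}

\begin{exemple}\label{surface}{\rm
This is a variant of the example in \cite{wang}. Let $A=k[x,y,u,v,w]$ and $N=(u,v,w)$. For $n\geq 2$, let $I_n$ be generated by
\[
U=x^n-u,\qquad V=y^n-v,\qquad W=x^{n-1}y-w.
\]
Then $A/I_n\simeq k[x,y]$, so $(\fm^c+I_n)/(\fm^{c+1}+I_n)$ has dimension $c+1$ for every $c$ and every maximal ideal $\fm\supseteq I_n$.

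Give $x,y$ degree $1$ and $u,v,w$ degree $n$. The height one prime $N\cap k[U,V,W]$ of the polynomial ring $k[U,V,W]$ is generated by the irreducible element $f=W^n-U^{n-1}V$. Hence $I_n^{n-1}\cap N$ vanishes in degrees at most $n(n-1)$, and $I_n(I_n^{n-1}\cap N)$ vanishes in degree $n^2$. But $f$ is a nonzero element of $I_n^n\cap N$ of degree $n^2$. So the equality of Corollary \ref{D} fails for $I_n$ and $N\subset A$ whenever $s<n$. By Theorem 2 of \cite{pv2}, recalled in Section \ref{uniform}, $\rt(I_n;A/N)\geq n$. Thus the uniform bound, which holds for points and regular curves, fails for regular surfaces.
}\end{exemple}

\section{Regularity of Rees modules}

From now on rings are noetherian, and $M$ and $N$ denote finitely generated modules. Let $U$ be a noetherian standard $A$-algebra and $F$ a finitely generated graded $U$-module. The $A$-modules $H^i_+(F)_n$ are finitely generated and vanish for large $n$ \cite{bs}. If $u=u_1,\ldots,u_\nu$ generates $U_1$ and $r\geq 0$, then Koszul homology detects the regularity (see \cite{cjr,bcv}):
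\begin{equation}\label{koszul}
\reg F\leq r\quad\Longleftrightarrow\quad H_i(u;F)_n=0\mbox{ whenever }n-i>r.
\end{equation}
In particular, $\reg F$ is unchanged by a faithfully flat extension of $A$, and it is the supremum of the $\reg F_\fm$ over the maximal ideals $\fm$ of $A$. Suppose that $0\rightarrow E\rightarrow F\rightarrow F'\rightarrow 0$ is exact and $F$ is standard. The exact sequence $H_1(u;F')\rightarrow E/U_+E\rightarrow F/U_+F$ shows that
\begin{equation}\label{gen}
E\mbox{ is generated in degrees at most }\reg F'+1.
\end{equation}
A special case is the inequality $\rt(I;M)\leq\reg(I;M)+1$.

We also recall two facts about a local ring $(A,\fm)$. First, $z_1,\ldots,z_s$ is filter-regular on $N$ if and only if each initial segment is $N_\fq$-regular at every non-maximal prime $\fq\in\Supp N$ containing that segment. In that case $N/(z_1,\ldots,z_s)N$ has finite length as soon as $s\geq\dim N$. Second, let $\fa\subseteq\fm$ be an ideal, and let $z\in\fa^e$ be an element whose class $z^*\in\cG(\fa)_e$ acts injectively on $\cG(\fa;N)_n$ for all $n\geq n_0$. Then
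\begin{equation}\label{superficial}
\fa^nN\cap zN=z\fa^{n-e}N\quad\mbox{and}\quad(0:_Nz)\cap\fa^nN=0\qquad\mbox{for large }n.
\end{equation}
Indeed, $z$ raises the $\fa$-adic order of each nonzero element of $\fa^{n_0}N$ by exactly $e$, and $\fa^nN\cap zN\subseteq z\fa^{n_0}N$ for large $n$ by the Artin-Rees lemma.

Part $(a)$ of the next lemma is well known (see \cite{trung} for $M=A$).

\begin{lema}\label{approx}
Let $I$ be a proper ideal of a local ring $(A,\fm)$, and let $r\geq 0$. Each of the following conditions implies $\reg(I;M)\leq r$:
\begin{itemize}
\item[$(a)$] $\reg\cG(I;M)\leq r$.
\item[$(b)$] $\reg(I+\fm^e;M)\leq r$ for all $e\geq 1$.
\end{itemize}
\end{lema}

\begin{demo}
Let $a=a_1,\ldots,a_\nu$ generate $I$. In degree $n$, the Koszul complex of $\cR(I;M)$ has terms $\mathcal K(n)_i=\wedge^iA^\nu\otimes I^{n-i}M$ for $i\leq n$. Its differential is the restriction of the differential $\partial$ of the Koszul complex of $a$ on $M$. Let $z\in\mathcal K(n)_i$ be a cycle, with $n-i>r$. By (\ref{koszul}), we must show that $z\in\partial\mathcal K(n)_{i+1}$.

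Under $(a)$, there is a $w\in\mathcal K(n)_{i+1}$ with $z-\partial w\in\mathcal K(n+1)_i$. Since $\mathcal K(n+1)_{i+1}\subseteq\mathcal K(n)_{i+1}$ and the claim holds for large $n$, it follows by descending induction on $n$.

Under $(b)$, fix $e$ and add to $a$ a system of $\nu'$ generators of $\fm^e$. Then $z=\partial w$ for some $w\in\wedge^{i+1}(A^\nu\oplus A^{\nu'})\otimes(I+\fm^e)^{n-i-1}M$. Let $\pi$ be induced by the projection onto $A^\nu$. We have $z=\partial\pi w+\pi\partial(w-\pi w)$. The last term has coefficients in $\fm^eM$, and $\pi w$ has coefficients in $I^{n-i-1}M+\fm^eM$. Hence $z\in\partial\mathcal K(n)_{i+1}+\fm^e(\wedge^iA^\nu\otimes M)$. As $e$ is arbitrary, Krull's intersection theorem finishes the proof.
\end{demo}

Here is the version of Mumford's argument with numbers of generators.

\begin{proposicio}\label{mumford}
Let $(A,\fm)$ be local, $U$ a noetherian standard $A$-algebra and $F$ a finitely generated standard $U$-module. Suppose that $x\in U_1$ acts injectively on $F$. Put $E=H^0_+(F/xF)$ and $F'=(F/xF)/E$. If $\reg F'\leq r$, then
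\[
\reg F\leq r+\mu(H^1_+(F)_r).
\]
\end{proposicio}

\begin{demo}
We have $H^0_+(F)=0$, and $H^i_+(F/xF)=H^i_+(F')$ for $i\geq 1$. Consider the exact sequences
\[
H^{i-1}_+(F/xF)_{n+1}\rightarrow H^i_+(F)_n\stackrel{x}{\rightarrow}H^i_+(F)_{n+1}\rightarrow H^i_+(F/xF)_{n+1}.
\]
If $i\geq 2$ and $n+i>r$, the first term is zero. Descending induction on $n$ gives $H^i_+(F)_n=0$ in this range.

Put $H=H^1_+(F)$. For $n\geq r$ we have exact sequences
\[
0\rightarrow E_{n+1}\stackrel{\delta}{\rightarrow}H_n\stackrel{x}{\rightarrow}H_{n+1}\rightarrow 0,
\]
and $\delta$ is $U$-linear. By (\ref{gen}), $E_{n+2}=U_1E_{n+1}$ for $n\geq r$. Consider the graded $U$-module $\overline H=H/\fm H$, and let $L_n$ be the image of $E_{n+1}$ in $\overline H_n$. Then
\[
\overline H_{n+1}\simeq\overline H_n/L_n\quad\mbox{and}\quad L_{n+1}=U_1L_n\qquad\mbox{for }n\geq r.
\]
If $L_n=0$ for some $n\geq r$, then $L_j=0$ and $\overline H_j\simeq\overline H_n$ for all $j\geq n$, which forces $\overline H_n=0$. Hence, from $n=r$ on, $\mu(H_n)=\dim_{A/\fm}\overline H_n$ decreases strictly until it reaches zero. By Nakayama's lemma, $H_n=0$ for all $n\geq r+\mu(H_r)$.
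\end{demo}

To estimate this number of generators we use the module $\oplus_nN/I^nN$, whose local cohomology was studied by Puthenpurakal \cite{put}.

\begin{lema}\label{generators}
Let $(A,\fm)$ be local, $I$ an $\fm$-primary ideal and $t\in\fm$ filter-regular on $N$. For every $n\geq 0$,
\[
\mu\bigl(H^1_+(\cR(I;N))_n\bigr)\leq\ell\bigl(N/(I^nN+tN)\bigr)+h^0(N/tN).
\]
\end{lema}

\begin{demo}
We use a classical estimate: if $W$ is a submodule of finite length of a module $Y$, then
\begin{equation}\label{width}
\mu(W)\leq\ell(W/tW)=\ell(0:_Wt)\leq\ell(0:_Yt).
\end{equation}
Let $L=N[T,T^{-1}]/\cR(I;N)$, so that $L_n=N/I^nN$ for $n\geq 0$. If $a_1,\ldots,a_\nu$ generate $I$, each graded component of the \v Cech complex of $a_1T,\ldots,a_\nu T$ on $N[T,T^{-1}]$ is the \v Cech complex of $a_1,\ldots,a_\nu$ on $N$. We thus have an exact sequence
\[
H^0_+(L)_n\rightarrow H^1_+(\cR(I;N))_n\rightarrow H^1_\fm(N).
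\]
The first term is a submodule of the module of finite length $L_n$. By (\ref{width}), it needs at most $\ell(0:_{L_n}t)=\ell(L_n/tL_n)$ generators. The image of the second map is finitely generated and $\fm$-torsion, so it has finite length. It needs at most $\ell(0:_{H^1_\fm(N)}t)$ generators. Finally, $(0:_Nt)$ has finite length, so $0\rightarrow N/(0:_Nt)\rightarrow N\rightarrow N/tN\rightarrow 0$ yields an exact sequence
\[
H^0_\fm(N/tN)\rightarrow H^1_\fm(N)\stackrel{t}{\rightarrow}H^1_\fm(N).
\]
Therefore $\ell(0:_{H^1_\fm(N)}t)\leq h^0(N/tN)$.
\end{demo}

The elements $y_i$ of Theorem \ref{B} need not be superficial for $I$. The next two lemmas replace them by generic elements without increasing $b$.

\begin{lema}\label{semicont}
Let $B$ be a local ring, $P$ a prime ideal, and $\lambda=\lambda_1,\ldots,\lambda_s$ elements of $B$ whose images form a regular system of parameters of the regular ring $B/P$. Let $N$ be a finitely generated $B$-module. Assume that $\lambda$ is $N_Q$-regular for every non-maximal prime $Q\in\Supp N$ containing $\lambda$. Then $h^0(N_P)\leq h^0(N/\lambda N)$, the first number being computed over $B_P$.
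\end{lema}

\begin{demo}
The case $s=0$ is trivial. Let $s=1$ and $W=H^0_P(N)$. The associated primes of $N/W$ are those associated primes of $N$ which do not contain $P$. They are not maximal, so by hypothesis none contains $\lambda$. Thus $\lambda$ acts injectively on $N/W$, and the module of finite length $W/\lambda W$ embeds in $N/\lambda N$. The additivity formula for multiplicities gives
\[
h^0(N/\lambda N)\geq\ell(W/\lambda W)-\ell(0:_W\lambda)=\ell(W_P)\,\ell(B/(P+\lambda B))=h^0(N_P).
\]

Let $s>1$. Put $\lambda'=\lambda_1,\ldots,\lambda_{s-1}$ and $P'=P+(\lambda')$. The case $s=1$, applied to $N/\lambda'N$, $P'$ and $\lambda_s$, gives $h^0((N/\lambda'N)_{P'})\leq h^0(N/\lambda N)$. To finish by induction over $B_{P'}$, we check that $\lambda'$ is $N_Q$-regular for each $Q\in\Supp N$ with $(\lambda')\subseteq Q\subsetneq P'$. Here $\dim B/Q\geq 2$. By the principal ideal theorem, a prime $Q'$ minimal over $Q+(\lambda_s)$ is not maximal. So $\lambda'$ is $N_{Q'}$-regular, and hence $N_Q$-regular.
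\end{demo}

\begin{lema}\label{generic}
In the situation of Theorem \ref{B}, let $(A,\fm)$ be the local ring and assume that $I$ is $\fm$-primary. There are a flat local extension $A'$ of $A$, with maximal ideal $\fm A'$, and elements $x_1,\ldots,x_d\in IA'$ with the following properties. Put $M_i=M\otimes A'/(x_1,\ldots,x_i)$. Then, for $0\leq i\leq d-1$:
\begin{itemize}
\item[$(a)$] $x_{i+1}$ is filter-regular on $M_i$ and on $M_i/tM_i$, and $I^nM_i\cap x_{i+1}M_i=x_{i+1}I^{n-1}M_i$ for large $n$;
\item[$(b)$] $t$ is filter-regular on $M_i$;
\item[$(c)$] $h^0(M_i/tM_i)\leq b$.
\end{itemize}
\end{lema}

\begin{demo}
Let $I=(a_1,\ldots,a_\nu)$ and $y_d=0$. Take a $d\times\nu$ matrix $\Lambda=(\lambda_{jk})$ of indeterminates and put
\[
A'=A[\Lambda]_{\fm A[\Lambda]},\qquad x_j=y_j+\sum_{k=1}^\nu\lambda_{jk}a_k.
\]
Let $A_i$ be defined like $A'$, using only the first $i$ rows of $\Lambda$. Then $A'$ is a localization of the polynomial ring over $A_i$ in the remaining rows. The modules $M_i$, $M_i/tM_i$ and $\cG(IA';M_i)$ are obtained by base change from $A_i$. So their associated primes are extended from $A_i$, or from $\cG(IA_i)$ in the last case.

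By comparing coefficients of the $\lambda_{i+1,k}$, we see that an extended prime containing $x_{i+1}$ contains every $a_k$, and so is maximal. Likewise, an extended prime containing the class $x_{i+1}^*\in\cG(IA')_1$ contains $\cG(IA')_+$. Hence $x_{i+1}$ is filter-regular on $M_i$ and on $M_i/tM_i$, and $x_{i+1}^*$ acts injectively on $\cG(IA';M_i)$ in large degrees. With (\ref{superficial}), this proves $(a)$.

By $(a)$, the sequence $t,x_1,\ldots,x_i$ is filter-regular on $M_0$. At a non-maximal prime of $\Supp M_i$ containing $t$ it is a regular sequence, so it may be permuted. This gives $(b)$.

For $(c)$, put $B=A[\Lambda]_{(\fm,\Lambda)}$, $P=\fm B$ and $N=M\otimes B/(t,x_1,\ldots,x_i)$. Then $N_P=M_i/tM_i$ and $N/\Lambda N=M/(t,y_1,\ldots,y_i)M$. Let $Q\in\Supp N$ be non-maximal and contain $\Lambda$, and let $\fq=Q/(\Lambda)\subset A$. The entries of $\Lambda$ form a regular sequence on $(M\otimes B)_Q$ with quotient $M_\fq$, and $t,y_1,\ldots,y_i$ is $M_\fq$-regular. Thus $\Lambda,t,x_1,\ldots,x_i$ is $(M\otimes B)_Q$-regular. Permuting, $\Lambda$ is $N_Q$-regular. Now Lemma \ref{semicont} gives $h^0(N_P)\leq h^0(N/\Lambda N)\leq b$.
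\end{demo}

\begin{teorema}\label{local}
Let $(A,\fm)$ be local and $\dim M\leq d$, with $d\geq 1$. Let $t,y_1,\ldots,y_{d-1}$ be filter-regular on $M$, and let $b$ be the largest of the numbers $h^0(M/(t,y_1,\ldots,y_i)M)$, $0\leq i\leq d-1$. Then every proper ideal $I$ containing $y_1,\ldots,y_{d-1}$ satisfies
\[
\rt(I;M)\leq\reg(I;M)+1\leq(b+1)^{d!}+h^0(M).
\]
\end{teorema}

\begin{demo}
The ideals $I+\fm^e$ also contain the $y_i$. By Lemma \ref{approx}$(b)$, we may therefore assume that $I$ is $\fm$-primary. Replace $A$ by the ring $A'$ of Lemma \ref{generic}; this changes neither lengths nor regularities. Put
\[
F^{(i)}=\cR(I;M_i/H^0_\fm(M_i)),\qquad 0\leq i\leq d.
\]
The kernel $\oplus_n(I^nM_i\cap H^0_\fm(M_i))$ of $\cR(I;M_i)\rightarrow F^{(i)}$ vanishes in large degrees, so these two modules have the same $H^1_+$. As $x_1,\ldots,x_d$ is filter-regular on $M$, the module $M_d$ has finite length and $F^{(d)}=0$.

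For $i<d$, the element $x_{i+1}T$ acts injectively on $F^{(i)}$. In particular, $H^0_+(F^{(i)})=0$ for all $i$. By Lemma \ref{generic}$(a)$, the natural epimorphism
\[
F^{(i)}/x_{i+1}TF^{(i)}\longrightarrow F^{(i+1)}
\]
is bijective in large degrees. Its kernel is therefore exactly the $H^0_+$ of its source. Write $\overline M_i=M_i/tM_i$. Proposition \ref{mumford}, Lemma \ref{generators} and Lemma \ref{generic}$(b),(c)$ now give
\begin{equation}\label{step}
\reg F^{(i+1)}\leq r\quad\Longrightarrow\quad\reg F^{(i)}\leq r+b+\ell(\overline M_i/I^r\overline M_i).
\end{equation}
Taking $i=d-1$ and $r=0$, we get $\reg F^{(d-1)}\leq b$.

Let $i=d-j$ with $2\leq j\leq d$. The ideal $\fa=(x_{i+1},\ldots,x_{d-1})\subseteq I$ has $j-1$ generators. The module $\overline M_i/\fa\overline M_i=\overline M_{d-1}$ has finite length, because $t,x_1,\ldots,x_{d-1}$ is filter-regular on $M$. This length is at most $b$, by Lemma \ref{generic}$(c)$. There are at most $r^{j-1}$ monomials of degree less than $r$ in $j-1$ variables, whence
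\[
\ell(\overline M_i/I^r\overline M_i)\leq\ell(\overline M_i/\fa^r\overline M_i)\leq b\,r^{j-1}.
\]
So the numbers $r_j=\reg F^{(d-j)}$ satisfy $r_1\leq b$ and, by (\ref{step}),
\[
r_j+1\leq r_{j-1}+1+b\,(1+r_{j-1}^{\,j-1})\leq(b+1)(r_{j-1}+1)^{j-1}\qquad(2\leq j\leq d).
\]
Since $1+(j-1)(j-1)!\leq j!$, induction yields $r_d+1\leq(b+1)^{d!}$.

Finally, let $E=\oplus_n(I^nM\cap H^0_\fm(M))$ be the kernel of $\cR(I;M)\rightarrow F^{(0)}$. By (\ref{gen}), $E_n=I^{n-r_d-1}E_{r_d+1}$ for $n>r_d$. Thus $E_n=0$ for $n>r_d+h^0(M)$, and
$\reg(I;M)\leq\max(\reg E,r_d)\leq r_d+h^0(M)$.
\end{demo}

\begin{corollari}
Let $I$ be a proper ideal of a local ring $(A,\fm)$.
\begin{itemize}
\item[$(a)$] Suppose that $M$ is Cohen-Macaulay of dimension $d\geq 1$, that $t\in\fm$ is $M$-regular, and that $M/(IM+tM)$ has finite length. Then $\rt(I;M)\leq\reg(I;M)+1\leq(e(I;M/tM)+1)^{d!}$.
\item[$(b)$] If $A$ is regular of dimension two and $I\neq 0$ has order $o$, then $\rt(I;A)\leq\reg(I;A)+1\leq(o+1)^2$.
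\end{itemize}
\end{corollari}

\begin{demo}
We may suppose that the residue field is infinite. For $(a)$, choose $y_1,\ldots,y_{d-1}\in I$ generating a reduction of $I$ modulo ${\rm Ann}(M/tM)$. Then $t,y_1,\ldots,y_{d-1}$ is $M$-regular and $b=e(I;M/tM)$. For $(b)$, choose $y_1\in I$ of order $o$ and a regular parameter $t$ whose initial form does not divide that of $y_1$. Then $b=\ell(A/(t,y_1))=o$.
\end{demo}

\section{Uniform bounds}\label{uniform}

We first show that, for a thin ideal, the constants in Theorem \ref{local} are controlled by $\cG(\fm;M)$.

\begin{lema}\label{thin}
Let $(A,\fm)$ be local, $\dim M\leq d$ with $d\geq 1$, and $\reg\cG(\fm;M)\leq\rho$. Let $I$ be a proper $c$-thin ideal and put $\beta=\ell(M/\fm^{\rho+dc}M)$. Then $\reg(I;M)+1\leq(\beta+1)^{d!}+\beta$.
\end{lema}

\begin{demo}
We may assume that $k=A/\fm$ is infinite. Put $G=\cG(\fm;M)$ and $S=\cG(\fm/I)$. We use the theorem of Eakin and Sathaye \cite{es}: if an ideal $\fa$ of a local ring with infinite residue field has $\mu(\fa^n)<\binom{n+j}{j}$, then $\fa^n=\mathfrak b\fa^{n-1}$ for some ideal $\mathfrak b\subseteq\fa$ with $j$ generators. As $\dim_kS_c<c+1$, the elements of $\fm/\fm^2$ which multiply $S_{c-1}$ onto $S_c$ form a nonempty set, and this set is Zariski open. Choose $t\in\fm$ whose class $t^*$ belongs to it and avoids the associated primes of $G$ other than $\cG(\fm)_+$. By Nakayama's lemma,
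\begin{equation}\label{contain}
\fm^c\subseteq I+(t).
\end{equation}

Next choose $l_1,\ldots,l_{d-1}\in\fm$ such that the linear forms $t^*,l_1^*,\ldots,l_{d-1}^*$ are filter-regular on $G$. Put $z_1=t$, $z_1^*=t^*$, and $z_{i+1}=l_i^c$, $z_{i+1}^*=(l_i^*)^c$ for $i\geq 1$. Powers of a regular sequence form a regular sequence, so $z_1^*,\ldots,z_d^*$ is filter-regular on $G$. For $0\leq i\leq d$, set
\[
N_i=M/(z_1,\ldots,z_i)M,\qquad G^{(i)}=G/(z_1^*,\ldots,z_i^*)G.
\]
We claim that $z_1,\ldots,z_d$ is filter-regular on $M$, and that each natural epimorphism $G^{(i)}\rightarrow\cG(\fm;N_i)$ is bijective in large degrees. The latter is clear for $i=0$. If it holds for some $i<d$, then $z_{i+1}^*$ acts injectively on $\cG(\fm;N_i)$ in large degrees. By (\ref{superficial}), $(0:_{N_i}z_{i+1})$ has finite length, and $\cG(\fm;N_i)/z_{i+1}^*\cG(\fm;N_i)\rightarrow\cG(\fm;N_{i+1})$ is bijective in large degrees. The claim follows by induction.

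The initial forms of the elements of $H^0_\fm(N_i)$ span a submodule of $\cG(\fm;N_i)$ of length $h^0(N_i)$. By the claim, its preimage in $G^{(i)}$ has finite length. Hence $h^0(N_i)\leq\ell(H^0_+(G^{(i)}))$. By the long exact sequence of local cohomology, factoring out a filter-regular form of degree $e$ raises the regularity by at most $e-1$. Thus $\reg G^{(i)}\leq\rho+(d-1)(c-1)<\rho+dc$, and
\[
h^0(N_i)\leq\sum_{n<\rho+dc}\dim_kG_n=\beta\qquad(0\leq i\leq d).
\]

By (\ref{contain}), there are $y_i\in I$ with $y_i\equiv l_i^c$ modulo $t$. The sequence $t,y_1,\ldots,y_{d-1}$ is filter-regular on $M=N_0$, and its successive quotients are $N_1,\ldots,N_d$. Apply Theorem \ref{local}.
\end{demo}

The stratification in the next proof is that of \cite{do} and of Theorem 5.2 in \cite{pv} (compare also \cite{trivedi}). We need it to carry the regularity and the Hilbert function.

\begin{proposicio}\label{strata}
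Let $A$ be a J-2 ring.
\begin{itemize}
\item[$(a)$] There is an integer $\rho$ with $\reg\cG(\fm;M)\leq\rho$ for all maximal ideals $\fm$.
\item[$(b)$] For each $d\geq 1$ there is an integer $C_0\geq 1$ such that $\ell(\fm^nM/\fm^{n+1}M)\leq C_0(n+1)^{d-1}$ for all $n\geq 0$ and all maximal ideals $\fm$ with $\dim M_\fm\leq d$.
\end{itemize}
\end{proposicio}

\begin{demo}
Let $\fp$ be a prime. By the J-2 condition and generic freeness (\cite{matsumura}, 22.A), $V(\fp)$ has a nonempty open subset $\Omega(\fp)$ such that, for every $\fq\in\Omega(\fp)$, the ring $(A/\fp)_\fq$ is regular and the graded components of $\cG(\fp)_\fq$ and $\cG(\fp;M)_\fq$ are free over it. By noetherian induction, finitely many sets $\Omega(\fp_1),\ldots,\Omega(\fp_m)$ cover ${\rm Spec}(A)$. Put $\rho=\max_j\reg\cG(\fp_j;M)$.

Let $\fm$ be a maximal ideal in $\Omega(\fp)$, where $\fp$ is one of the $\fp_j$, and let $k=A/\fm$. Lift a regular system of parameters of $(A/\fp)_\fm$ to $x_1,\ldots,x_h\in A_\fm$, and let $\fa=(x_1,\ldots,x_h)$. Under the above freeness conditions, Proposition 3.4 of \cite{pv} (see also \cite{hio}) says that $x_1,\ldots,x_h$ is $A_\fm$-regular and that $\cG(\fa)\otimes\cG(\fp;M)_\fm\rightarrow\cG(\fm;M)$ is bijective. Therefore
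\[
\cG(\fm;M)\simeq E[X_1,\ldots,X_h],\qquad\mbox{where }E=\cG(\fp;M)\otimes k.
\]

Let $u$ be a system of generators of $\cG(\fp)_1$. In degree $n$, the Koszul complex of $u$ on $\cG(\fp;M)_\fm$ is a finite complex of free $(A/\fp)_\fm$-modules with no homology in the positions $i<n-\rho$. It splits in these positions, so it remains exact there after tensoring with $k$. Hence $H_i(u,X;E[X])_n=H_i(u;E)_n=0$ for $n-i>\rho$. By (\ref{koszul}), this proves $(a)$.

The dimension of $E_n$ is the rank of $\fp^nM/\fp^{n+1}M$ over $A/\fp$. So the Hilbert function of $\cG(\fm;M)$ depends only on the pair $(\fp,h)$. If $M_\fm\neq 0$ and $\dim M_\fm\leq d$, then $h\leq d$. Only finitely many Hilbert functions therefore occur in $(b)$, and each is eventually a polynomial of degree at most $d-1$.
\end{demo}

\begin{teorema}\label{global}
Let $A$ be a J-2 ring, $M$ a finitely generated $A$-module and $d\geq 1$. There is a constant $C$ such that $\rt(I;M)\leq\reg(I;M)+1\leq C\,c^{\,d\cdot d!}$ for every $c\geq 1$ and every ideal $I$ which satisfies, at each maximal ideal $\fm\supseteq I$, one of the following conditions:
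\begin{itemize}
\item[$(a)$] $I$ is $c$-thin at $\fm$ and $\dim M_\fm\leq d$.
\item[$(b)$] $IA_\fm=\fm A_\fm$.
\end{itemize}
\end{teorema}

\begin{demo}
Take $\rho$ and $C_0$ from Proposition \ref{strata}, and put $C_1=C_0(\rho+d)^d$. It suffices to bound $r_\fm=\reg(IA_\fm;M_\fm)$ for each maximal ideal $\fm$. If $I\not\subseteq\fm$, then $\cR(I;M)_\fm=M_\fm[T]$ and $r_\fm=0$. In case $(b)$, $r_\fm\leq\rho$ by Lemma \ref{approx}$(a)$. In case $(a)$,
\[
\beta=\ell(M/\fm^{\rho+dc}M)\leq C_0(\rho+dc)^d\leq C_1c^d,
\]
and Lemma \ref{thin} gives $r_\fm+1\leq 2(\beta+1)^{d!}\leq 2(C_1+1)^{d!}c^{\,d\cdot d!}$. So we may take $C=\max(\rho+1,\,2(C_1+1)^{d!})$.
\end{demo}

Theorem 2 of \cite{pv2} states that $I^nM\cap N=I^{n-s}(I^sM\cap N)$ for all $n\geq s$, provided $s\geq\rt(I;M/N)$. This leads to Corollary \ref{D}.

\begin{corollari}
Let $N\subseteq M$ be finitely generated modules over a J-2 ring $A$. Let $\mathcal W$ be either
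\begin{itemize}
\item[$(1)$] the set of all $c$-thin ideals, where $c$ is fixed and $\dim M/N<\infty$; or
\item[$(2)$] the set of all ideals containing a fixed ideal $J$ with $\dim A/J\leq 1$.
\end{itemize}
Then there is an $s\geq 1$ with $\rt(I;M/N)\leq s$ and $I^nM\cap N=I^{n-s}(I^sM\cap N)$ for all $I\in\mathcal W$ and all $n\geq s$.
\end{corollari}

\begin{demo}
Only the relation type has to be bounded. In case $(1)$, apply Theorem \ref{global} to $M/N$. In case $(2)$, apply Proposition \ref{strata}$(b)$ to the module $A/J$ with $d=1$. It shows that $J$ is $C_0$-thin, and hence so is every $I\supseteq J$. If $J$ has $\nu$ generators, then $\dim A_\fm\leq\nu+1$ for every maximal ideal $\fm\supseteq J$. So Theorem \ref{global} applies to $M/N$ with $d=\nu+1$ and $c=C_0$.
\end{demo}

\begin{corollari}\label{test}
Let $M$ be a finitely generated module of finite dimension over a J-2 ring $A$, and fix $c\geq 1$. There is an integer $s$ with the following property. For all ideals $I$, $J$ whose sum is $c$-thin, $\ophi$ is bijective if and only if $\Tor_1(A/I^p,J^qM/J^{q+1}M)=0$ for all $p\geq 1$, $q\geq 0$ with $p+q\leq s$.
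\end{corollari}

\begin{demo}
Theorem \ref{global} gives a common bound $s$ for the numbers $\rt(I+J;M)$. Now use Theorem \ref{trans}.
\end{demo}

\begin{observacio}{\rm
We do not claim that the exponents in Theorems \ref{local} and \ref{global} are optimal. For modules of infinite dimension, we do not know whether the relation type is bounded on all $c$-thin ideals.
}\end{observacio}

\begin{thebibliography}{99}
\small

\bibitem{agh} I. M. Aberbach, L. Ghezzi, H. T. H\`a, Homology multipliers and the relation type of parameter ideals, {\em Pacific J. Math.} 226 (2006).

\bibitem{bs} M. Brodmann, R. Y. Sharp, {\em Local Cohomology}, Cambridge University Press, 1998.

\bibitem{bcv} W. Bruns, A. Conca, M. Varbaro, Castelnuovo-Mumford regularity and powers, in {\em Commutative Algebra} (I. Peeva, ed.), Springer, 2021.

\bibitem{cjr} M. Chardin, J.-P. Jouanolou, A. Rahimi, The eventual stability of depth, associated primes and cohomology of a graded module, {\em J. Commut. Algebra} 5 (2013).

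\bibitem{do} A. J. Duncan, L. O'Carroll, A full uniform Artin-Rees theorem, {\em J. Reine Angew. Math.} 394 (1989).

\bibitem{es} P. Eakin, A. Sathaye, Prestable ideals, {\em J. Algebra} 41 (1976).

\bibitem{hio} M. Herrmann, S. Ikeda, U. Orbanz, {\em Equimultiplicity and Blowing Up}, Springer, 1988.

\bibitem{huneke} C. Huneke, Uniform bounds in Noetherian rings, {\em Invent. Math.} 107 (1992).

\bibitem{linh1} C. H. Linh, Upper bound for the Castelnuovo-Mumford regularity of associated graded modules, {\em Comm. Algebra} 33 (2005).

\bibitem{linh2} C. H. Linh, Castelnuovo-Mumford regularity and degree of nilpotency, {\em Math. Proc. Cambridge Philos. Soc.} 142 (2007).

\bibitem{lt} C. H. Linh, N. V. Trung, Uniform bounds in generalized Cohen-Macaulay rings, {\em J. Algebra} 304 (2006).

\bibitem{mmrs} L. Ma, P. M. McDonald, Rebecca R.G., K. Schwede, The Brian\c{c}on-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, arXiv:2510.11540.

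\bibitem{matsumura} H. Matsumura, {\em Commutative Algebra}, second edition, Benjamin, 1980.

\bibitem{mumford} D. Mumford, {\em Lectures on Curves on an Algebraic Surface}, Princeton University Press, 1966.

\bibitem{ocarroll} L. O'Carroll, A note on Artin-Rees numbers, {\em Bull. London Math. Soc.} 23 (1991).

\bibitem{pv} F. Planas-Vilanova, Normal transversality and uniform bounds, arXiv:math/9906208. (Statements and numbering are quoted from the arXiv version.)

\bibitem{pv2} F. Planas-Vilanova, The strong uniform Artin-Rees property in codimension one, {\em J. Reine Angew. Math.} 527 (2000); arXiv:math/9902106.

\bibitem{put} T. J. Puthenpurakal, Ratliff-Rush filtration, regularity and depth of higher associated graded modules, I, {\em J. Pure Appl. Algebra} 208 (2007).

\bibitem{rtv} M. E. Rossi, N. V. Trung, G. Valla, Castelnuovo-Mumford regularity and extended degree, {\em Trans. Amer. Math. Soc.} 355 (2003).

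\bibitem{striuli} J. Striuli, Strong Artin-Rees property in rings of dimension one and two, arXiv:math/0607177.

\bibitem{trivedi} V. Trivedi, Hilbert functions, Castelnuovo-Mumford regularity and uniform Artin-Rees numbers, {\em Manuscripta Math.} 94 (1997).

\bibitem{trung} N. V. Trung, The Castelnuovo regularity of the Rees algebra and the associated graded ring, {\em Trans. Amer. Math. Soc.} 350 (1998).

\bibitem{wang} H.-J. Wang, Some uniform properties of 2-dimensional local rings, {\em J. Algebra} 188 (1997).

\end{thebibliography}

\end{document}
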